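\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\agw}{\alpha_{GW}}

\title{A Short Proof for Fault Tolerant Max-Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In fault tolerant Max-Cut, one looks for a cut that keeps as much weight as possible when an adversary deletes $k$ vertices. For constant $k$, Censor-Hillel, Marelly, Schwartz and Tonoyan [ICALP '21] obtained a $(0.878-\epsilon)$-approximation on unweighted graphs against an adversary that sees the cut. We prove their theorem from two short counting lemmas. Like the original proof, ours calls the known algorithm for Simultaneous Max-Cut with a constant number of objectives. It needs no local search, no division into shallow and non-shallow instances, and no second approximation algorithm. It also works for arbitrary edge weights, a case that those authors left open.
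\end{abstract}

\section{Introduction}

In this work, we revisit \emph{fault tolerant Max-Cut}, a problem introduced by Censor-Hillel, Marelly, Schwartz and Tonoyan~\cite{CMST}. An algorithm picks a cut in a graph, an adversary deletes $k$ vertices, and the algorithm earns the weight of the crossing edges that remain. An \emph{adaptive} adversary acts after seeing the cut, while an \emph{oblivious} one sees only the distribution from which the cut is drawn. The main theorem of~\cite{CMST} is a $(0.878-\epsilon)$-approximation against an adaptive adversary, for unweighted graphs and constant $k$.

\subparagraph*{The Challenge.}
Each set of faults defines its own Max-Cut objective, so a single cut has to be good for about $n^k$ objectives. The Simultaneous Max-Cut algorithm of Bhangale et al.~\cite{BKKST} accepts only a constant number of them. The task is therefore to pass from $n^k$ objectives to constantly many.

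The plan of~\cite{CMST}, which we keep, is to guard only against faults in a constant-size set $H$ of vertices of largest degree, and to charge every other fault to its degree. This works if all degrees outside $H$ are small compared with the optimum, but they need not be. For example, let $k=1$, and take a large star with edges of weight $2$ together with a disjoint edge $e$ of weight $1$. The optimum is $1$, and $H$ lies inside the star. A cut crossed only by $e$ is optimal against faults in $H$, yet it is worth nothing once an endpoint of $e$ fails.

\subsection{Our Contributions}

\subparagraph*{Adaptive Adversary.}
We give a short proof of the following theorem. Its unweighted case is Theorem~1.1 of~\cite{CMST}, and the approximability of weighted graphs is posed there as an open question.

\begin{restatable}{theorem}{thmmain}\label{thm:main}
Fix an integer $k\ge1$ and a real $\epsilon>0$. On graphs with positive integer edge weights, fault tolerant Max-Cut with $k$ faults and an adaptive adversary can be approximated within a factor of $0.878-\epsilon$ in polynomial time.
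\end{restatable}

The new step is to \emph{delete edges before choosing $H$}. Among the edges whose weight is a noticeable fraction of the optimum, all but a constant number can be deleted without changing the optimum (Lemma~\ref{lem:edges}). The few that stay can be found by enumeration. After the deletion only a constant number of vertices have high degree, because otherwise some of them would form a cut that beats the optimum (Lemma~\ref{lem:vertices}). The plan above then works on every instance.

For comparison, the original proof has seven lemmas. It develops a local search that produces stable cuts, grows $H$ by a greedy stopping rule, and treats ``shallow'' and ``non-shallow'' instances separately. In shallow instances it isolates ``super-heavy'' vertices and then splits again, between exhaustive search and the Goemans--Williamson algorithm. We need none of these steps.

Both proofs take the constant $0.878$ from the theorem of~\cite{BKKST}, stated below as Theorem~\ref{thm:smc}. That is a substantial result, and we do not simplify it. It is the only result quoted in our proof of Theorem~\ref{thm:main}, and everything that concerns faults is proved here from the definitions.

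\subparagraph*{Oblivious Adversary.}
Theorem~1.2 of~\cite{CMST} attains the Goemans--Williamson ratio $\agw\approx0.8786$ against an oblivious adversary, by means of a configuration LP and an approximate separation oracle for its dual. For completeness, we record that one semidefinite program suffices to sample a cut with this guarantee.

\begin{restatable}{theorem}{thmobl}\label{thm:obl}
Fix an integer $k\ge1$. On graphs with positive integer edge weights, fault tolerant Max-Cut with $k$ faults and an oblivious adversary can be approximated within a factor of $\agw$ in polynomial time.
\end{restatable}

As in~\cite{CMST,GW}, the factor $\agw$ holds up to an arbitrarily small numerical error.

\subsection{Related Work}

The closest work is~\cite{CMST}, which also shows that, under the Unique Games Conjecture, it is hard to beat $\agw$ against either adversary. We know of no other proof of its main theorem and of no earlier extension to weighted graphs.

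For Simultaneous Max-Cut, Bhangale, Kopparty and Sachdeva~\cite{BKS} obtained the ratio $1/2-\epsilon$. Bhangale et al.~\cite{BKKST} raised it to $0.878$, using the sum-of-squares hierarchy and a computer-assisted analysis of the rounding. The principle that many vertices of high degree yield a good cut appears in both of these papers and in~\cite{CMST}. Lemma~\ref{lem:vertices} is an elementary form of it.

The counting in Lemma~\ref{lem:edges} is adapted from Buss's kernel for Vertex Cover~\cite{BG}. Kernels for the variant in which some edges may stay uncovered were given by Koana, Nichterlein and W\"unsche~\cite{KNW}. We apply this counting to the crossing edges of an unknown optimal cut. Enumerating a few large elements of an optimal solution is a standard device, see, e.g., Sahni~\cite{Sahni}.

The argument for Theorem~\ref{thm:obl} is not new. It is observed in~\cite[Section~1.1]{BKKST} that hyperplane rounding of the natural relaxation is good in expectation for every objective, and we apply this to fault sets.

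\subparagraph*{Paper Organization.}
Section~\ref{sec:prelim} fixes notation. Theorems~\ref{thm:main} and~\ref{thm:obl} are proved in Sections~\ref{sec:adaptive} and~\ref{sec:oblivious}, and Section~\ref{sec:discussion} describes what remains open.

\section{Preliminaries}\label{sec:prelim}

\subparagraph*{Graph Notations.}
The input is a simple graph $G=(V,E,w)$ with $n\ge k$ vertices, $m$ edges and positive integer weights, written in binary. A \emph{cut} is a set $S\subseteq V$. An edge \emph{crosses} $S$ if exactly one of its endpoints is in $S$, and $C_{S,G}$ is the total weight of the crossing edges. The \emph{degree} $d_G(v)$ is the total weight of the edges at $v$.

A \emph{fault set} is a set $F\subseteq V$ with $|F|\le k$. An edge \emph{survives} $F$ if it has no endpoint in $F$. We write $G-F$ for the graph of surviving edges, still on the vertex set $V$. Additional faults never increase the weight of a cut, so requiring $|F|=k$, as in~\cite{CMST}, would not change the two definitions below.

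\subparagraph*{The Adaptive Adversary.}
The value of a cut $S$ and the optimum are
\[
\varphi(S,G)=\min_{|F|\le k}C_{S,G-F}
\qquad\text{and}\qquad
\OPT=\max_{S\subseteq V}\varphi(S,G).
\]
Throughout, $\OPT$ refers to the input graph $G$. For constant $k$, we can compute $\varphi(S,G)$ in polynomial time by trying every fault set.

\subparagraph*{The Oblivious Adversary.}
The value of a distribution $\mathcal D$ over cuts is $\mu(\mathcal D,G)=\min_{|F|\le k}\mathbb E_{S\sim\mathcal D}[C_{S,G-F}]$. An $\alpha$-approximation algorithm outputs a random cut whose distribution has value at least $\alpha\cdot\max_{\mathcal D}\mu(\mathcal D,G)$.

\section{Approximation Against an Adaptive Adversary}\label{sec:adaptive}

In this section we prove the main theorem.

\thmmain*

We first state the Simultaneous Max-Cut theorem.

\begin{theorem}[{\cite[Theorem~1]{BKKST}}]\label{thm:smc}
For all constants $t\ge1$ and $\gamma>0$, the following task can be solved in time polynomial in $n$. The input consists of targets $c_1,\dots,c_t$ and weighted graphs $G_1,\dots,G_t$ on the same $n$ vertices. Each graph has total weight $1$, and every edge has weight at least $\exp(-n^\gamma)$. Provided that some cut has weight at least $c_i$ in $G_i$ for all $i$, the output is a cut $S$ with $C_{S,G_i}\ge0.878\,c_i$ for all $i$.
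\end{theorem}

As in~\cite{CMST}, we use it as a procedure \textsc{SimultaneousMC}. This procedure takes a constant number of graphs $G_i$ on $V$, with integer weights, and returns a cut $S$ such that
\begin{equation}\label{eq:smc}
\min_i C_{S,G_i}\ \ge\ 0.878\cdot\max_{T\subseteq V}\ \min_i C_{T,G_i}.
\end{equation}
The conversion is routine.\footnote{Let $W_i$ be the total weight of $G_i$, and let $c^*$ be the maximum in~\eqref{eq:smc}. If some $W_i$ is $0$, any cut will do. Otherwise, divide the weights of $G_i$ by $W_i$, and add $\lceil\ln\max_iW_i\rceil$ isolated vertices, so that the condition on the weights holds with $\gamma=1$. Run a binary search over the integers $0\le c\le\min_iW_i$ with targets $c/W_i$, accepting $c$ if the algorithm returns a cut of original weight at least $0.878c$ in every $G_i$. Every $c\le c^*$ is accepted, so the search ends at an accepted $c\ge c^*$. The rounding in~\cite{BKKST} is randomized. Since acceptance can be checked, repetition makes the failure probability exponentially small. Algorithm~\ref{alg:main} uses no other randomness.}

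\subparagraph*{The Main Algorithm.}
Algorithm~\ref{alg:main} uses the constants
\[
r=\lceil 2k/\epsilon\rceil,\qquad q=r(r+2k),\qquad b=(k+1)(q+k),\qquad h=2b+r+k.
\]
It tries every way of deleting the edges above a weight threshold while sparing at most $b$ of them. In each resulting graph, it guards against faults among the $h$ vertices of largest degree.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Approximation against an adaptive adversary}\label{alg:main}
\textbf{Input:} $G=(V,E,w)$, $k$, $\epsilon$\;
\ForEach{$\tau\in\{0\}\cup\{w_e:e\in E\}$ and $K\subseteq E$ with $|K|\le b$}{
  $G'\gets$ the subgraph of $G$ on $V$ with edge set $\{e\in E:w_e\le\tau\}\cup K$\;
  $H\gets$ the $\min\{h,n\}$ vertices of largest degree in $G'$, with ties broken arbitrarily\;
  $S_{\tau,K}\gets\textsc{SimultaneousMC}(\{G'-F: F\subseteq H,\ |F|\le k\})$\;
}
\Return the cut $S_{\tau,K}$ with the largest value $\varphi(S_{\tau,K},G)$\;
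\end{algorithm}

For the analysis, fix an optimal cut $S^*$. Call an edge \emph{large} if its weight exceeds $\OPT/q$, and \emph{small} otherwise. For $K\subseteq E$, let $G_K$ be the graph on $V$ formed by the small edges together with $K$. We first derive the theorem from the two lemmas that follow it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are at most $(m+1)^{b+1}$ iterations, and each passes at most $(h+1)^k$ graphs to \textsc{SimultaneousMC}. Since $b$, $h$ and $k$ are constants, the running time is polynomial.

Lemma~\ref{lem:edges} gives a set $K$ of at most $b$ edges with $\varphi(S^*,G_K)\ge\OPT$. Consider the iteration with this $K$ in which $\tau$ is the largest weight of a small edge, or $0$ if there is no small edge. In this iteration $G'=G_K$. Write $S=S_{\tau,K}$. Taking $T=S^*$ in~\eqref{eq:smc}, we get
\[
C_{S,G'-F}\ge0.878\cdot\OPT\qquad\text{for every fault set }F\subseteq H.
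\]
By Lemma~\ref{lem:vertices}, fewer than $h$ vertices have degree above $2\OPT/r$ in $G'$, so all such vertices are in $H$. Hence, for an arbitrary fault set $F$,
\[
C_{S,G-F}\ \ge\ C_{S,G'-F}\ \ge\ C_{S,G'-(F\cap H)}-\sum_{v\in F\setminus H}d_{G'}(v)\ \ge\ \Big(0.878-\frac{2k}{r}\Big)\OPT.
\]
As $2k/r\le\epsilon$, we have $\varphi(S,G)\ge(0.878-\epsilon)\OPT$. The returned cut is at least as good as $S$.
\end{proof}

\subsection{Few Large Edges Are Needed}

\begin{lemma}\label{lem:edges}
There is a set $K\subseteq E$ with $|K|\le b$ and $\varphi(S^*,G_K)\ge\OPT$.
\end{lemma}

\begin{proof}
Let $B$ be the set of large edges that cross $S^*$. Let $K$ be an inclusion-maximal subset of $B$ that has at most $b$ edges in total and at most $q+k$ edges at each vertex. Fix a fault set $F$.

The edges that cross $S^*$ and are missing from $G_K$ are those of $B\setminus K$. If none of them survives $F$, then $C_{S^*,G_K-F}=C_{S^*,G-F}\ge\OPT$.

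Now suppose that some $e\in B\setminus K$ survives $F$. By maximality, $e$ cannot be added to $K$, for one of two reasons.
\begin{itemize}
\item The set $K$ already has $b=(k+1)(q+k)$ edges. Then $F$ destroys at most $k(q+k)$ of them.
\item An endpoint $v$ of $e$ already lies on $q+k$ edges of $K$. Since $v\notin F$ and the graph is simple, $F$ destroys at most $k$ of them.
\end{itemize}
Either way, at least $q$ edges of $K$ survive. They are large and they cross $S^*$, so $C_{S^*,G_K-F}>\OPT$.
\end{proof}

\subsection{Few Vertices Have High Degree}

\begin{lemma}\label{lem:vertices}
If $|K|\le b$, then fewer than $h$ vertices have degree above $2\OPT/r$ in $G_K$.
\end{lemma}

\begin{proof}
Suppose that there are $h=2b+r+k$ such vertices. At most $2b$ of them touch $K$, so there is a set $A$ of $r+k$ of them whose edges in $G_K$ are all small. We show that the cut $A$ beats the optimum.

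Fix a fault set $F$ and a vertex $v\in A\setminus F$. An edge of $G_K$ at $v$ crosses $A$ and survives $F$ unless its other endpoint is in $A\cup F$. There are at most $r+2k$ such exceptions, and their total weight is at most $(r+2k)\OPT/q=\OPT/r$. So the surviving crossing edges at $v$ weigh more than $\OPT/r$.

The set $A\setminus F$ has at least $r$ vertices, and a crossing edge has only one endpoint in $A$. Summing over $v$ gives $C_{A,G-F}\ge C_{A,G_K-F}>\OPT$. This holds for every $F$, so $\varphi(A,G)>\OPT$, a contradiction.
\end{proof}

\section{Approximation Against an Oblivious Adversary}\label{sec:oblivious}

\thmobl*

We use the rounding guarantee of Goemans and Williamson~\cite{GW}: if $X$ is the Gram matrix of unit vectors $(x_v)_{v\in V}$, then a uniformly random hyperplane through the origin separates $x_u$ from $x_v$ with probability $\arccos(X_{uv})/\pi\ge\agw(1-X_{uv})/2$.

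\begin{proof}[Proof of Theorem~\ref{thm:obl}]
Maximize $z$ over the positive semidefinite matrices $X$ with unit diagonal, subject to
\[
\sum_{\{u,v\}\in E:\ u,v\notin F}w_{\{u,v\}}\cdot\frac{1-X_{uv}}{2}\ \ge\ z\qquad\text{for every fault set }F.
\]
This semidefinite program has polynomial size. Given a distribution $\mathcal D$, let $\sigma\in\{-1,1\}^V$ be the sign vector of a cut drawn from it. Then $X=\mathbb E[\sigma\sigma^{\top}]$ and $z=\mu(\mathcal D,G)$ are feasible, so the optimal value $z^*$ is at least $\max_{\mathcal D}\mu(\mathcal D,G)$. Round an optimal $X$ to a cut $S$ with a random hyperplane. By linearity of expectation, $\mathbb E[C_{S,G-F}]\ge\agw z^*$ for every fault set $F$.
\end{proof}

\section{Discussion}\label{sec:discussion}

The proof of Theorem~\ref{thm:main} does not depend on the value $0.878$. Any ratio $\alpha$ in~\eqref{eq:smc} gives the ratio $\alpha-\epsilon$ for fault tolerant Max-Cut. Under the Unique Games Conjecture, however, Simultaneous Max-Cut is hard to approximate within some factor strictly below $\agw$~\cite{BK}. Our argument therefore does not decide whether $\agw$ is attainable against an adaptive adversary.

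We have favored a short proof over running time. Enumerating $K$ costs a factor of $m^{O(k^3/\epsilon^2)}$, which the algorithm of~\cite{CMST} for unweighted graphs does not pay. It would be interesting to avoid this enumeration in weighted graphs. The question in~\cite{CMST} about a non-constant number of faults is also left open here.

\end{document}
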